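\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Rep}{\operatorname{Rep}}

\begin{document}

\begin{abstract}
A theorem of Gomez, Gourevitch and Sahi says that the non-singular smooth
representations of the real Heisenberg group form a category equivalent to
that of the non-singular smooth representations of its center. Their proof
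rests on du Cloux's imprimitivity theorem and on factorization in Fr\'echet
algebras.

We give a short proof that uses neither. Its analytic ingredients are Borel's
lemma and Fourier inversion, and both natural isomorphisms are given by one
explicit integral. The proof also shows that nuclearity is not needed, and
that a representation is non-singular as soon as the generator of the center
acts bijectively.
\end{abstract}

\title[The smooth Stone-von Neumann equivalence]{A short proof of the smooth
Stone-von Neumann equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $W$ be a real symplectic space of dimension $2n$, and let $H$ be its
Heisenberg group, with center $Z\cong\R$. By the Stone-von Neumann theorem, an
irreducible unitary representation of $H$ that is non-trivial on $Z$ is
determined by its central character. Gomez, Gourevitch and Sahi
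\cite[Theorem B]{GGS} extended this to an equivalence between categories of
smooth representations of $H$ and of $Z$, in which $Z$ need not act by
scalars, or even semisimply.

Their proof has two stages. First, a non-singular representation of $Z$ is
made into a differentiable module over the Schwartz algebra of $\R^\times$, by
gluing two module structures over a projective line. Second, a representation
of $H$ is made into a smooth imprimitivity system, to which they apply a
version with parameters of du Cloux's theorem \cite[Theorem 2.5.8]{dCl}.

In this paper we replace the first stage by the inversion of a formal power
series, and the second by a Fourier transform. The only results that we take
for granted are textbook facts on Fr\'echet spaces and Schwartz functions.

\subsection{Statement of Theorem \ref{thm:main}}

For $G=H$ or a connected closed subgroup of $H$, let $\Rep^\infty(G)$ be the
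category of smooth representations of moderate growth on nuclear Fr\'echet
spaces. Fix a non-zero element $z$ of the Lie algebra of $Z$, and use it to
identify $Z$ with $\R$. Following \cite{GGS}, call $\rho\in\Rep^\infty(Z)$
\emph{non-singular} if $d\rho(z)$ is invertible and its inverse equals
$d\rho'(z)$ for some $\rho'\in\Rep^\infty(Z)$ on the same space. A
representation of $H$ is non-singular if its restriction to $Z$ is. These
representations form full subcategories $\Rep^\infty(Z)^\times$ and
$\Rep^\infty(H)^\times$.

Fix a Lagrangian $L\subset W$ and put $P:=LZ$. Given a representation $\rho$
of $Z$, extend it to $P$ trivially on $L$, and let $\ind(\rho)$ be the
Schwartz induction of this extension to $H$ (see \S\ref{subsec:ind}). Let
$\varpi$ be the representation of $Z$ on $\Sc(\R^\times)$ given by
$(\varpi(t)\phi)(\lambda)=e^{it\lambda}\phi(\lambda)$. Put
$\Omega:=\ind(\varpi)$, and let $\overline\Omega$ be its complex conjugate.
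The functors of \cite{GGS} are
\[
 C(\tau):=\tau\hot_H\overline\Omega,\qquad I(\rho):=\rho\hot_Z\Omega .
\]
Here $C(\tau)$ is the space of Hausdorff coinvariants of the diagonal action
of $H$, and $Z$ acts on it through $\tau$. Similarly, $I(\rho)$ is the largest
Hausdorff quotient of $\rho\hot\Omega$ on which the two actions of $Z$ agree,
and $H$ acts on it through $\Omega$.

\begin{introthm}[See \S\ref{sec:H}]\label{thm:main}
The functors
\[
 C:\Rep^\infty(H)^\times\rightleftarrows\Rep^\infty(Z)^\times:I
\]
are mutually quasi-inverse equivalences. There are natural isomorphisms of
$C(\tau)$ with the coinvariants $\tau_L$, and of $I(\rho)$ with $\ind(\rho)$.
All of this remains true if nuclearity is omitted from the definition of the
categories.
\end{introthm}

\begin{remark}
Our signs are those for which $C(\tau)\cong\tau_L$ and
$I(\rho)\cong\ind(\rho)$, as in \cite{GGS}. One may instead use diagonal
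coinvariants in both functors, and let $Z$ act on $C(\tau)$ through
$\overline\Omega$. This replaces $C$ and $I$ by $\iota\circ C$ and
$I\circ\iota$, where $(\iota\rho)(t):=\rho(-t)$. Since $\iota$ is an
involution, these functors are quasi-inverse too.
\end{remark}

\subsection{Statement of Proposition \ref{prop:inv}}

Along the way we find that half of the definition of non-singularity is
redundant.

\begin{introprop}[See \S\ref{sec:Z}]\label{prop:inv}
A smooth Fr\'echet representation $\rho$ of $Z$ of moderate growth, nuclear or
not, is non-singular if and only if $d\rho(z)$ is bijective.
\end{introprop}

\subsection{Related results}

Except for its last sentence, Theorem \ref{thm:main} is due to \cite{GGS}.
From that paper we also take the idea of reducing to the functors $\tau_L$ and
$\ind(\rho)$, the rescaling by the central parameter \cite[\S 5]{GGS}, and the
Fourier transform with an operator-valued kernel, which serves in
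\cite[\S 6]{GGS} to define the Weil representation. For non-singular $\rho$,
Lemma \ref{lem:unit} below is obtained in \cite[\S 4]{GGS} from the gluing
argument. We prove it differently, and no result of \cite{GGS} is used in our
proofs.

For smooth representations with a fixed central character, the equivalence can
be found in \cite[\S 3]{Sun}. In the unitary setting, Howe \cite{How} pointed
out that the Stone-von Neumann and Plancherel theorems are equivalent. The
argument closest to our \S\ref{sec:H} is that of Bekka \cite{Bek}, who proves
the unitary theorem by twisting vector-valued functions by the representation
and then taking a Fourier transform. He compares infinite multiples of
representations, whereas we pass to coinvariants.

\subsection{Structure of the paper}

In \S\ref{sec:prel} we collect the standard facts that we need. In
\S\ref{sec:Z} we prove two lemmas on representations of $Z$, and Proposition
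\ref{prop:inv}. In \S\ref{sec:H} we prove Theorem \ref{thm:main}.

\subsection{Ideas of the proofs}

Let $(\rho,M)$ be a representation of $Z$ and let $D:=d\rho(z)$. Then $M$ is
the cokernel of $D-i\lambda$ on $M$-valued Schwartz functions of
$\lambda\in\R$. If $D$ is bijective then $D-i\lambda$ is bijective on Taylor
series at $\lambda=0$, so the cokernel does not change when we replace $\R$ by
$\R^\times$. This allows us to compute as if $\rho(t)$ were $e^{it\lambda}$
with $\lambda\neq0$. In particular, the Fourier transform with kernel
$\rho(x\cdot y)$ is invertible.

Both $\ind(\rho)_L$ and $\ind(\tau_L)$ are $L$-coinvariants of spaces of
vector-valued Schwartz functions on $\R^n$. In both cases this Fourier
transform turns the action of $L$ into translation, up to a twist. Integration
then identifies the coinvariants with the space of values, which is that of
$\rho$ in the first case and that of $\tau$ in the second.

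\section{Preliminaries}\label{sec:prel}

\subsection{Schwartz functions with values in a Fr\'echet space}
\label{subsec:Sc}

Let $M$ be a complex Fr\'echet space. We write $\hot$ for the completed
projective tensor product. Isomorphisms are topological; by the open mapping
theorem, every continuous linear bijection of Fr\'echet spaces is one. We use
the following standard facts.
\begin{enumerate}[(a)]
\item $\Sc(\R^k)\hot M=\Sc(\R^k,M)$ and
$\Sc(\R^k)\hot\Sc(\R^m)=\Sc(\R^{k+m})$ \cite[Chapters 44 and 51]{Tre}. In
particular, the Fourier transform in any subset of the variables is an
automorphism of $\Sc(\R^k,M)$.
\item A short exact sequence of nuclear Fr\'echet spaces stays exact after
applying $\hot M$. At the two ends this is
\cite[Propositions 43.7, 43.9 and Theorem 50.1]{Tre}, and in the middle it
follows from the universal property of $\hot$.
\item (Borel's lemma) Taylor expansion at $0$ maps $\Sc(\R)$ onto
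$\C[[\lambda]]$ \cite[Theorem 38.1]{Tre}.
\end{enumerate}

Let $\Sc(\R^k\times\R^\times,M)$ be the space of smooth $M$-valued functions
$F(x,\lambda)$ that stay bounded after applying any differential operator with
coefficients in $\C[x,\lambda,\lambda^{-1}]$. By the chain rule, the
substitutions
\begin{equation}\label{=subst}
 (x,\lambda)\mapsto(\lambda x,\lambda)\qquad\text{and}\qquad
 (x,\lambda)\mapsto(x,-1/\lambda)
\end{equation}
are automorphisms of this space. By Taylor's formula, it is also the closed
subspace of $\Sc(\R^{k+1},M)$ of functions that vanish to infinite order along
$\lambda=0$. Hence the Fourier transform in $x$ is an automorphism of it.

The kernel of the map in (c) is $\Sc(\R^\times)$. Tensoring with $M$, we get
$\Sc(\R^\times)\hot M=\Sc(\R^\times,M)$ and an exact sequence
\begin{equation}\label{=Borel}
 0\to\Sc(\R^\times,M)\to\Sc(\R,M)\to M[[\lambda]]\to0 .
\end{equation}
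With $\Sc(\R^k,M)$ in place of $M$ this shows that
\[
 \Sc(\R^k\times\R^\times,M)=\Sc(\R^k)\hot\Sc(\R^\times)\hot M .
\]

\subsection{Representations and coinvariants}

From now on, a \emph{representation} $(\pi,V)$ of $G$ is a smooth
representation of moderate growth on a Fr\'echet space, not necessarily
nuclear. Thus the orbit maps are smooth, and for each continuous seminorm $p$
there are a continuous seminorm $q$ and an integer $N$ with
$p(\pi(g)v)\le(1+|g|)^Nq(v)$ for all $g$ and $v$. Here $|g|$ is a norm in
exponential coordinates. The Lie algebra then acts by continuous operators,
and the quotient by a closed invariant subspace is again a representation.

If $G$ acts on a Fr\'echet space $V$ by continuous operators, the space of
\emph{coinvariants} $V_G$ is the quotient of $V$ by the closed span of the
vectors $gv-v$. Coinvariants can be taken in stages, starting from a normal
subgroup. If $G$ acts trivially on a Fr\'echet space $E$ then
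\begin{equation}\label{=coinv}
 (E\hot V)_G=E\hot V_G ,
\end{equation}
since both sides are universal for continuous bilinear maps on $E\times V$
that are $G$-invariant in the second variable.

The next lemma is well known.

\begin{lemma}\label{lem:int}
Let $(\pi,V)$ be a representation of $\R^k$.
\begin{enumerate}[(i)]
\item The map $f(x)\mapsto\pi(x)f(x)$ is an automorphism of $\Sc(\R^k,V)$.
\item Let $a\in\R^k$ act on $\Sc(\R^k,V)$ by $f(x)\mapsto\pi(a)f(x+a)$. Then
$f\mapsto\int\pi(x)f(x)\,dx$ induces an isomorphism
$\Sc(\R^k,V)_{\R^k}\cong V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\partial_j(\pi(x)f(x))=\pi(x)(\partial_j+d\pi(e_j))f(x)$. By
moderate growth, the map is therefore a continuous operator on $\Sc(\R^k,V)$.
Its inverse is given by $\pi(-x)$.

(ii) The automorphism in (i) turns the action into translation, and the map
into $f\mapsto\int f$. By \eqref{=coinv} we may then assume that $V=\C$. The
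claim now says that every translation invariant tempered distribution is a
multiple of Lebesgue measure.
\end{proof}

\subsection{Schwartz induction}\label{subsec:ind}

Choose a Lagrangian $R$ complementary to $L$, and regard both as subgroups of
$H$. Dual bases give isomorphisms $r:\R^n\to R$ and $l:\R^n\to L$ such that
\begin{equation}\label{=comm}
 r(x)\,l(y)=c(x\cdot y)\,l(y)\,r(x),\qquad\text{where } c(t):=\exp(tz).
\end{equation}

Let $(\rho,M)$ be a representation of $Z$, extended to $P$ trivially on $L$.
By definition \cite[\S 2]{dCl}, $\ind(\rho)$ consists of the functions
\[
 \overline\varphi(h)=\int_P\rho(p)\varphi(hp)\,dp,\qquad\varphi\in\Sc(H,M),
\]
with the quotient topology and the action of $H$ by left translation. Since
$H=RP$, the function $\overline\varphi$ is determined by
$f(x):=\overline\varphi(r(-x))$. The map $\varphi\mapsto f$ is continuous from
$\Sc(H,M)$ to $\Sc(\R^n,M)$. It is onto: take
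$\varphi(r(-x)p)=\beta(p)\rho(p)^{-1}f(x)$, where $\beta\in C_c^\infty(P)$ has
integral $1$. Thus $\ind(\rho)=\Sc(\R^n,M)$, and by \eqref{=comm} the action is
\begin{equation}\label{=ind}
\begin{gathered}
 (r(a)f)(x)=f(x+a),\qquad (l(b)f)(x)=\rho(x\cdot b)f(x),\\
 (c(t)f)(x)=\rho(t)f(x).
\end{gathered}
\end{equation}
In particular, $\Omega$ and $\overline\Omega$ are both realized on
$\Sc(\R^n\times\R^\times)$ by \eqref{=ind}, with $\rho(t)$ replaced by
$e^{it\lambda}$ and $e^{-it\lambda}$ respectively.

\section{Representations of the center}\label{sec:Z}

Throughout this section $(\rho,M)$ is a representation of $Z=\R$ for which
$D:=d\rho(z)$ is bijective. For $\phi\in\Sc(\R,M)$ put
\[
 \widehat\phi(t):=\frac1{2\pi}\int_\R e^{-it\lambda}\phi(\lambda)\,d\lambda,
 \qquad
 \mu(\phi):=\int_\R\rho(t)\widehat\phi(t)\,dt .
\]
Multiplying $\phi$ by $e^{is\lambda}$ replaces $\widehat\phi(t)$ by
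$\widehat\phi(t-s)$, so
\begin{equation}\label{=mu}
 \mu(e^{is\lambda}\phi)=\rho(s)\mu(\phi)=\mu(\rho(s)\phi).
\end{equation}
By the \emph{diagonal action} of $Z$ on $M$-valued functions of $\lambda$ we
mean the action of $s\in Z$ by $e^{-is\lambda}\rho(s)$.

\begin{lemma}\label{lem:unit}
For every $k\ge0$, applying $\mu$ in the variable $\lambda$ induces an
isomorphism
\[
 \Sc(\R^k\times\R^\times,M)_Z\cong\Sc(\R^k,M),
\]
where the coinvariants are taken for the diagonal action.
\end{lemma}

\begin{proof}
By \eqref{=coinv} we may assume that $k=0$. Put $K:=D-i\lambda$. The map
$\phi\mapsto\rho(t)\widehat\phi(t)$ is an automorphism of $\Sc(\R,M)$ by Lemma
\ref{lem:int}(i). It turns the diagonal action into translation, $K$ into
$d/dt$, and $\mu$ into integration. A Schwartz function has integral zero if
and only if it is the derivative of a Schwartz function. Hence $K$ is the
generator of the diagonal action, and the sequence
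\[
 \Sc(\R,M)\xrightarrow{\ K\ }\Sc(\R,M)\xrightarrow{\ \mu\ }M\to0
\]
is exact.

The operator $K$ acts on all three terms of \eqref{=Borel}. On $M[[\lambda]]$
it is bijective, with inverse $\sum_{j\ge0}(i\lambda)^jD^{-j-1}$. By the snake
lemma, the inclusion $\Sc(\R^\times,M)\subset\Sc(\R,M)$ induces a bijection
between the cokernels of $K$. In other words, $\mu$ maps $\Sc(\R^\times,M)$
onto $M$, with kernel $K\Sc(\R^\times,M)$.

It remains to identify this kernel with the closed span of the vectors
$e^{-is\lambda}\rho(s)\psi-\psi$, where $\psi\in\Sc(\R^\times,M)$. The kernel
contains the closed span by \eqref{=mu}. The opposite inclusion holds because
$K\psi=\lim_{s\to0}s^{-1}(e^{-is\lambda}\rho(s)\psi-\psi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Only the ``if'' part needs proof. Let $s\in\R$ act on $\Sc(\R^\times,M)$ by
multiplication by $e^{-is/\lambda}$. The second substitution in \eqref{=subst}
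turns this into multiplication by $e^{is\lambda}$. It is therefore a
representation, and its generator is $(i\lambda)^{-1}$. It commutes with the
diagonal action, so by Lemma \ref{lem:unit} it descends to a representation
$\rho'$ on $M$, with $d\rho'(z)\mu(\phi)=\mu((i\lambda)^{-1}\phi)$.
Differentiating \eqref{=mu} gives $D\mu(\phi)=\mu(i\lambda\phi)$. Thus
$d\rho'(z)=D^{-1}$.
\end{proof}

\begin{lemma}\label{lem:Fou}
The formula
\[
 (\cF f)(y):=\int_{\R^n}\rho(x\cdot y)f(x)\,dx
\]
defines an automorphism of $\Sc(\R^n,M)$.
\end{lemma}

\begin{proof}
For $F\in\Sc(\R^n\times\R^\times,M)$ put
\[
 (\widetilde\cF F)(y,\lambda):=\int_{\R^n}e^{i\lambda x\cdot y}F(x,\lambda)\,dx.
\]
This is the ordinary Fourier transform in $x$, followed by the first
substitution in \eqref{=subst}. Thus $\widetilde\cF$ is an automorphism. It
commutes with the diagonal action, so by Lemma \ref{lem:unit} it descends to
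an automorphism of $\Sc(\R^n,M)$. For fixed $y$ the integral converges
absolutely in $\Sc(\R^\times,M)$, so we may apply $\mu$ under the integral
sign. By \eqref{=mu} this gives $\mu\widetilde\cF=\cF\mu$. The descended
automorphism is therefore $\cF$.
\end{proof}

\section{Representations of the Heisenberg group}\label{sec:H}

For a representation $(\tau,V)$ of $H$ we write
\[
 U(x):=\tau(r(x)),\qquad T(y):=\tau(l(y)),\qquad \rho(t):=\tau(c(t)).
\]
We use $T$ and $\rho$ in the same way for representations of $P$. Relation
\eqref{=comm} reads
\begin{equation}\label{=Weyl}
 U(x)T(y)=\rho(x\cdot y)T(y)U(x).
\end{equation}

The functors $\ind$ and $\tau\mapsto\tau_L$ preserve nuclearity. By
Proposition \ref{prop:inv} they also preserve non-singularity. Indeed, $z$ acts
pointwise on an induced representation, and the continuous operator
$d\tau(z)^{-1}$ commutes with $L$ and so descends to $\tau_L$. We first check
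that these are the functors $I$ and $C$.

\begin{lemma}\label{lem:CI}
For non-singular representations $(\rho,M)$ of $Z$ and $(\tau,V)$ of $H$ there
are natural isomorphisms $I(\rho)\cong\ind(\rho)$ and $C(\tau)\cong\tau_L$.
\end{lemma}

\begin{proof}
By definition, $I(\rho)$ is the space of coinvariants of the operators
$e^{-is\lambda}\rho(s)$ on $M\hot\Omega=\Sc(\R^n\times\R^\times,M)$. Lemma
\ref{lem:unit} identifies it with $\Sc(\R^n,M)$. By \eqref{=mu}, the action of
$H$ through $\Omega$ becomes \eqref{=ind}.

To compute $C(\tau)$, take the coinvariants of
$V\hot\overline\Omega=\Sc(\R^n\times\R^\times,V)$ first under $Z$. By Lemma
\ref{lem:unit} and \eqref{=mu} we get $\Sc(\R^n,V)$, on which $r(a)$ and $l(b)$
act by
\[
 f(x)\mapsto U(a)f(x+a)\qquad\text{and}\qquad
 f(x)\mapsto\rho(-x\cdot b)T(b)f(x).
\]
By \eqref{=Weyl}, in terms of $g(x):=U(x)f(x)$ these operators are
$g(x)\mapsto g(x+a)$ and $g(x)\mapsto T(b)g(x)$. By Lemma \ref{lem:int}, the
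map $g\mapsto\int g$ identifies the $R$-coinvariants with $V$, on which $L$
acts by $T$. Hence $C(\tau)\cong V_L$. Each of these maps commutes with the
action of $Z$ through $\tau$.
\end{proof}

The following consequence of Lemma \ref{lem:Fou} gives both halves of the
theorem.

\begin{cor}\label{cor:key}
Let $E$ be a representation of $P$ that is non-singular for $Z$. Let $L$ act
on $\Sc(\R^n,E)$ by
\begin{equation}\label{=Lact}
 (l(b)f)(x)=\rho(x\cdot b)T(b)f(x).
\end{equation}
Then the iterated integral
\[
 \Theta f:=\int_{\R^n}\Big(\int_{\R^n}\rho(x\cdot y)T(y)f(x)\,dx\Big)dy
\]
converges, and induces an isomorphism $\Sc(\R^n,E)_L\cong E$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:Fou}, $\cF$ is an automorphism of $\Sc(\R^n,E)$. We have
\[
 (\cF(l(b)f))(y)=T(b)(\cF f)(y+b)\qquad\text{and}\qquad
 \Theta f=\int T(y)(\cF f)(y)\,dy .
\]
Now apply Lemma \ref{lem:int}(ii) with $\pi=T$.
\end{proof}

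\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:CI}, it is enough to construct natural isomorphisms
$\ind(\rho)_L\cong\rho$ and $\ind(\tau_L)\cong\tau$.

Let $(\rho,M)$ be a non-singular representation of $Z$. Apply Corollary
\ref{cor:key} to $E=M$, with $T$ trivial. Then \eqref{=Lact} is the action of
$L$ on $\ind(\rho)$, and $\Theta$ commutes with $Z$. Hence $\Theta$ induces an
isomorphism $\ind(\rho)_L\cong\rho$.

Now let $(\tau,V)$ be a non-singular representation of $H$. By \eqref{=coinv},
the space $\Sc(\R^n,V_L)$ of $\ind(\tau_L)$ is the space of coinvariants of
the pointwise action $f(x)\mapsto T(b)f(x)$ of $L$ on $\Sc(\R^n,V)$. By
\eqref{=Weyl}, the automorphism $f(x)\mapsto U(x)f(-x)$ of $\Sc(\R^n,V)$ turns
this action into \eqref{=Lact}. Its composition with $\Theta$ is
\[
 \Psi f:=\int_{\R^n}\Big(\int_{\R^n}U(x)T(y)f(-x)\,dx\Big)dy .
\]
By Corollary \ref{cor:key} for $E=V$, the map $\Psi$ induces an isomorphism of
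Fr\'echet spaces $\Sc(\R^n,V_L)\cong V$.

It is left to check that this isomorphism commutes with $H$. Formulas
\eqref{=ind} define an action of $H$ on $\Sc(\R^n,V)$ that lifts the action on
$\ind(\tau_L)$, so it suffices to show that $\Psi$ intertwines this action
with $\tau$. For $Z$ this is clear. For $R$, shifting the inner variable gives
\[
 \Psi(r(a)f)=\int\Big(\int U(x)T(y)f(a-x)\,dx\Big)dy=U(a)\Psi f .
\]
For $L$, we use \eqref{=Weyl} and then shift the outer variable:
\[
 T(b)\Psi f=\int\Big(\int U(x)T(y+b)\rho(-x\cdot b)f(-x)\,dx\Big)dy
 =\Psi(l(b)f).
\]
Thus $\ind(\tau_L)\cong\tau$.

The maps $\mu$, $\Theta$ and $\Psi$ are built from group operators and
integrals. They therefore commute with continuous intertwining operators, and
all our isomorphisms are natural. At no point did we use that $M$ or $V$ is
nuclear.
\end{proof}

\begin{remark}
The equivalence can also be realized by maps that involve no integrals. For a
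non-singular representation $M$ of $Z$, multiplication by $(2\pi/|\lambda|)^n$
descends by Lemma \ref{lem:unit} to an automorphism $\kappa$ of $M$. Ordinary
Fourier inversion gives
$\int(\widetilde\cF F)(y,\lambda)\,dy=(2\pi/|\lambda|)^nF(0,\lambda)$, and
hence $\int(\cF f)(y)\,dy=\kappa f(0)$. So evaluation at $0$ also induces an
isomorphism $\ind(\rho)_L\cong\rho$.

Next, write $[v]$ for the class in $V_L$ of $v\in V$. The same formula for
$M=V_L$ gives $[\Psi f]=\kappa[f(0)]$, and then $[U(x)\Psi f]=\kappa[f(x)]$ by
equivariance. So the map that sends $v$ to the function $x\mapsto[U(x)v]$ is
an isomorphism $\tau\cong\ind(\tau_L)$.
\end{remark}

\end{document}
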